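# A short proof of $C^{1,\alpha}$ regularity for near field parallel refractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Gutiérrez and Tournier that near field parallel refractors are locally $C^{1,\alpha}$. An algebraic identity for the supporting ellipsoids turns their local hypothesis on the target directly into a global inequality. The same proof covers parallel reflectors. One additional covering argument more than doubles their Hölder exponent.

## 1. Statement and background

### Setting

Write $X=(x,x_{n+1})\in\mathbb R^n\times\mathbb R$, and similarly for $Y,Z,W$. Let $\Omega\subset\mathbb R^n$ be a bounded domain, $\mathcal C=\Omega\times[0,h]$, $0<\kappa<1$, and
$$c(X,Y)=|X-Y|+\kappa(x_{n+1}-y_{n+1}).$$
The level set of $c(\cdot,Y)$ through $Z$ is an ellipsoid with upper focus $Y$. Its lower half is the graph of a function $\phi(\cdot,Y,Z)$ over the ball with centre $y$ and radius $c(Z,Y)/\sqrt{1-\kappa^2}$.

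The target is a bounded set $\Sigma\subset\mathbb R^{n+1}$ with a Borel measure $\sigma$, which we regard as an outer measure. We assume that, for some $\tau\in(0,1)$ and every interior point $Z$ of $\mathcal C$:

* **(S1)** For each $Y\in\Sigma$, the point $Z$ lies on the lower half of this ellipsoid, and $\sqrt{1-\kappa^2}\,|x-y|\le\tau\, c(Z,Y)$ for all $x\in\Omega$.
* **(S2)** No line through $Z$ meets $\Sigma$ twice.

These conditions follow from the standing assumptions of [GT, §§2.3, 2.5].

For $u:\Omega\to[0,h]$, $z\in\Omega$ and $Z=(z,u(z))$, put
$$F_u(z)=\{Y\in\Sigma:\ u\le\phi(\cdot,Y,Z)\text{ in }\Omega\}.$$
The function $u$ is a *refractor* if $F_u(z)\neq\emptyset$ for every $z\in\Omega$.

Let $v(Z,Y)=\nabla_x\phi(z,Y,Z)$. The *middle arc* $A(Z;Y_0,Y_1)$ is the set of $Y\in\Sigma$ such that
$$v(Z,Y)=(1-\lambda)\,v(Z,Y_0)+\lambda\, v(Z,Y_1)\quad\text{for some }\lambda\in[\tfrac14,\tfrac34].$$
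The *tube* $T_\mu(Z;Y_0,Y_1)$ is the set of points of $\Sigma$ within distance $\mu$ of some point of this arc.

Fix a refractor $u$, a point $x^*\in\Omega$, and an open set $U\subset\mathcal C$ containing $(x^*,u(x^*))$. The hypotheses of [GT] are the following, with positive constants $C_0,C_1,\hat C,\mu_0$. In (R) and (T), $Z\in U$ and $Y_0\ne Y_1$ in $\Sigma$ are arbitrary.

* **(R)** (Regularity of the target.) For $Y\in A(Z;Y_0,Y_1)$ and all $x$ near $z$,
$$\phi(x,Y,Z)\ge\min_{i=0,1}\phi(x,Y_i,Z)+C_1|Y_0-Y_1|^2|x-z|^2 .$$
* **(T)** $\sigma(T_\mu(Z;Y_0,Y_1))\ge\hat C\mu^{n-1}|Y_0-Y_1|$ for $0<\mu\le\mu_0$.
* **(B)** $\sigma(F_u(B_r))\le C_0r^{n-1+\theta}$ for all balls $B_r\subset\Omega$, where $0<\theta\le1$.

In [GT] the exponent $n-1+\theta$ is written $n/q$, with $1\le q<n/(n-1)$.

**Theorem 1** (Gutiérrez–Tournier). *Assume* (R).

(i) *There are $\delta,M>0$, with $B_\delta(x^*)\subset\Omega$, such that the following holds. Let $x_0,x_1\in B_{\delta/2}(x^*)$, $Y_i\in F_u(x_i)$, $D=|Y_0-Y_1|$ and $Z=(x_0,u(x_0))$. If $d>0$ and $|x_0-x_1|\le d\le(\delta/2M)^2D$, then*
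$$T_\mu(Z;Y_0,Y_1)\subset F_u(B_{M\eta}(x_0)),\qquad\text{where }\ \eta=\sqrt{d/D},\quad \mu=D^{3/2}d^{1/2}.$$

(ii) *If* (T) *and* (B) *also hold, then in a ball around $x^*$ the map $F_u$ is single-valued and $\alpha$-Hölder, and $u\in C^{1,\alpha}$, with*
$$\alpha=\frac{\theta}{4n-2+\theta}.$$

Part (i), with $d=|x_0-x_1|$, gives [GT, Theorem 5.3]. There the ball is centred at some point of the segment $[x_0,x_1]$; here an endpoint works. Part (ii) is [GT, Theorems 6.1 and 6.2], with the same exponent. We also prove:

**Theorem 2.** *Theorem 1(ii) holds with $\alpha=\theta/(2n-1)$.*

Below, $a$ and $C$ denote positive constants that may change from line to line. All constants and radii depend only on the data above, and not otherwise on $u$.

### Previous proofs

The comparison of a tube with the image of a ball is due to Loeper [Lo], in optimal transport; see also [KM]. We use it too. The main work is to prove the inclusion (i).

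In [GT], Loeper's construction at a crossing point of two supporting ellipsoids first produces *local* supports (Lemmas 5.1–5.2 and Theorem 5.3). Showing that these are global takes three further steps:

1. Condition (R) is converted into a differential condition of Ma–Trudinger–Wang type, for a $C^2$ target (Theorem 3.2).
2. That condition yields an inclusion between ellipsoids (Proposition 4.1).
3. The inclusion and Clarke's generalized gradients yield a local-to-global theorem (Proposition 4.2).

The paper [AGT] follows the same route for $\kappa>1$. For reflectors [GT, §9], and for point sources under a concavity hypothesis [GT2], a global form of (R) is available and is combined with the crossing point construction.

For generated Jacobian equations with a $C^4$ generating function, Jeong [J] obtains the exponent of Theorem 1, using the local-to-global theorem of [GK]. In that setting Rankin [R], extending Liu [Li], obtains the sharp exponent for $L^p$ densities, which is $1/(2n-1)$ for bounded densities. His proof uses the convexity of sections and Aleksandrov-type estimates.

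### What is new

For $n\ge2$, Sections 2 and 3 are the whole proof of Theorem 1, and they use only calculus. They need no differential condition, smoothness of $\Sigma$, local-to-global theorem, crossing point or theory of sections.

The squared equation of the ellipsoid and the concavity of the function $1/H$ below already appear in [GT, §4], where they are used qualitatively. Testing (R) where two graphs meet is also done in [GT, Theorem 3.2]. Our observation is that the squared equation, suitably normalized, can replace $\phi$ throughout the argument. It is linear in its parameters, so (R) reduces to an inequality between numbers, and that inequality gives a global estimate.

Theorem 2 is proved in Section 4. For $\theta=1$ it recovers the Liu–Rankin exponent, here without smoothness of $\Sigma$. For $\theta<1$ I do not know an earlier source for this exponent under (B). I do not claim that it is optimal for refractors. Section 5 treats reflectors, supports from below, and $n=1$.

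## 2. An identity

Put $H(Z,Y)=y_{n+1}-z_{n+1}-\kappa|Y-Z|$. Direct computation gives
$$\nabla_Zc(Z,Y)=\frac{(z-y,\,-H)}{|Z-Y|},\qquad H^2=c^2-(1-\kappa^2)|z-y|^2. \tag{1}$$
Thus the lower half of an ellipsoid is the part where $H\ge0$. Condition (S1), which extends to $\mathcal C$ by continuity, gives $H\ge\sqrt{1-\tau^2}\,c$ and $c\ge\frac12\sqrt{1-\kappa^2}\operatorname{diam}\Omega$. So $H$, $c$ and $|Z-Y|$ lie between two positive constants on $\mathcal C\times\Sigma$. Consequently
$$v=\frac{z-y}{H}\qquad\text{and}\qquad G:=\frac1{2H}$$
are bounded and Lipschitz on $\mathcal C\times\Sigma$.

Let $g_Y(x)=c((x,u(x)),Y)$. On each vertical line, $c(\cdot,Y)$ is strictly decreasing along the half-line $\{H\ge0\}$. Hence
$$Y\in F_u(z)\iff z\text{ minimizes }g_Y\text{ over }\Omega. \tag{2}$$
In particular $u$ is Lipschitz. Indeed, if $u(x)>u(z)$ and $Y\in F_u(z)$, then (1) gives
$$0\le g_Y(x)-g_Y(z)\le|x-z|-a\,(u(x)-u(z)).$$

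Now fix a base point $Z\in\mathcal C$. Let $Q(W)=|w|^2+(1-\kappa^2)w_{n+1}^2$, and for $Y\in\Sigma$ define
$$P_Y(X)=v(Z,Y)\cdot(x-z)-(x_{n+1}-z_{n+1})+G(Z,Y)\,Q(X-Z).$$
**The quadratic form $Q$ does not depend on $Y$.** For all $X\in\mathbb R^{n+1}$ we have the identity
$$\big(c(X,Y)-c(Z,Y)\big)\big(c(Y,X)+c(Z,Y)\big)=2H(Z,Y)\,P_Y(X). \tag{3}$$
To check it, put $W=X-Z$ and $r=|Y-Z|$. The left side equals
$$|X-Y|^2-(r-\kappa w_{n+1})^2=Q(W)+2(z-y)\cdot w-2Hw_{n+1},$$
which is the right side. In particular, $P_Y$ vanishes on the graph of $\phi(\cdot,Y,Z)$.

When $Z=(z,u(z))$, write $p_Y(x)=P_Y(x,u(x))$. For $x\in\Omega$ and $Y,Y'\in\Sigma$,
$$p_Y(x)=\rho\,\big(g_Y(x)-g_Y(z)\big)\quad\text{with }a\le\rho\le C, \tag{4}$$
$$|p_Y(x)-p_{Y'}(x)|\le C|Y-Y'|\,|x-z|. \tag{5}$$
Here (4) follows from (3), since $0\le c(Y,X)\le C$ for $X\in\mathcal C$. Estimate (5) holds because $v$, $G$ and $u$ are Lipschitz and $\Omega$ is bounded.

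## 3. Proof of Theorem 1 for $n\ge2$

**Lemma.** *Assume* (R). *Let $Z\in U$ and $D=|Y_0-Y_1|>0$, and let $Y\in A(Z;Y_0,Y_1)$ have parameter $\lambda$. Then, on all of $\mathbb R^{n+1}$,*
$$P_Y\ge(1-\lambda)P_{Y_0}+\lambda P_{Y_1}+aD^2|x-z|^2 .$$

*Proof.* By the definition of the arc, the linear terms cancel:
$$P_Y-(1-\lambda)P_{Y_0}-\lambda P_{Y_1}=\gamma\,Q(X-Z) \tag{6}$$
for a number $\gamma$. Since $Q(X-Z)\ge|x-z|^2$, it suffices to show $\gamma\ge aD^2$.

Write $\phi_i=\phi(\cdot,Y_i,Z)$ and $\phi_Y=\phi(\cdot,Y,Z)$. The gradients of $\phi_0$ and $\phi_1$ at $z$ differ. Otherwise $Y_0$ and $Y_1$ would both belong to the arc, and (R) would make both $\phi_i$ larger than their minimum. So near $z$ the set $\{\phi_0=\phi_1\}$ is a hypersurface through $z$. As $n\ge2$, we can let $x\to z$ within it, with $x\neq z$.

Put $X=(x,\phi_0(x))$ and $X'=(x,\phi_Y(x))$. Then $P_{Y_0}(X)=P_{Y_1}(X)=P_Y(X')=0$. Since $\partial_{n+1}P_Y(Z)=-1$, (6) and (R) give
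$$\gamma\,Q(X-Z)=P_Y(X)-P_Y(X')=(1+o(1))\big(\phi_Y(x)-\phi_0(x)\big)\ge\tfrac12C_1D^2|x-z|^2$$
for $x$ close to $z$. For such $x$ we also have $Q(X-Z)\le C|x-z|^2$, because $v$ is bounded. Hence $\gamma\ge aD^2$. ∎

**Proof of (i).** Choose $\delta$ so that $B_\delta(x^*)\subset\Omega$ and the graph of $u$ over this ball lies in $U$. Take $Z=(x_0,u(x_0))$ as the base point and write $p_i=p_{Y_i}$. Note that $Dd=D^2\eta^2$ and $\mu=D^2\eta$.

By (2) and (4), $p_0\ge0$. Then (5) gives $p_1(x_1)\ge-CDd$. Since $x_1$ minimizes $g_{Y_1}$, (4) extends this bound to every $x$. Thus
$$p_0\ge0,\qquad p_1\ge-CDd\qquad\text{in }\Omega. \tag{7}$$

Let $Y\in T_\mu(Z;Y_0,Y_1)$, $x\in\Omega$ and $t=|x-x_0|$. Apply the Lemma to a point of the arc within distance $\mu$ of $Y$, and then apply (5):
$$p_Y(x)\ge(1-\lambda)p_0(x)+\lambda p_1(x)+aD^2t^2-C\mu t . \tag{8}$$
By (7), the right side is at least $D^2(at^2-C\eta t-C\eta^2)$. For a large constant $M$, this is positive whenever $t\ge M\eta$.

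By (4), therefore, $g_Y>g_Y(x_0)$ on all of $\Omega\setminus B_{M\eta}(x_0)$. The closure of this ball lies in $\Omega$, because $M\eta\le\delta/2$. So $g_Y$ attains its minimum over $\Omega$ in the ball, and (2) gives $Y\in F_u(B_{M\eta}(x_0))$. ∎

**Proof of (ii).** Choose $0<\delta'\le\delta/2$ with $(\operatorname{diam}\Sigma)^{3/2}(2\delta')^{1/2}\le\mu_0$. Let $x_0,x_1\in B_{\delta'}(x^*)$, $Y_i\in F_u(x_i)$, $D=|Y_0-Y_1|$, and $|x_0-x_1|<d<2\delta'$.

If $d>(\delta/2M)^2D$, then $D\le Cd\le Cd^\alpha$. Otherwise (i), (T) and (B) give
$$\hat C\,D\,(D^2\eta)^{n-1}\le C_0(M\eta)^{n-1+\theta}.$$
This says $D^{2n-1}\le C(d/D)^{\theta/2}$, so again $D\le Cd^\alpha$. Letting $d\downarrow|x_0-x_1|$ shows that $F_u$ is single-valued and $\alpha$-Hölder in $B_{\delta'}(x^*)$.

It follows that $V(z)=v\big((z,u(z)),F_u(z)\big)$ is $\alpha$-Hölder in this ball. With base point $(z,u(z))$ and $Y=F_u(z)$, the inequality $p_Y\ge0$ gives
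$$u(x)-u(z)-V(z)\cdot(x-z)\le C|x-z|^2 .$$
Exchanging $x$ and $z$ bounds the left side below by $-C|x-z|^{1+\alpha}$. Hence $\nabla u=V$, and $u\in C^{1,\alpha}(B_{\delta'}(x^*))$. ∎

## 4. Proof of Theorem 2 for $n\ge2$

We show that the minimum points found above occupy only a layer of thickness $Cd$ in the ball $B_{M\eta}(x_0)$.

Keep the notation of Section 3, and put $v_i=v(Z,Y_i)$ and $G_i=G(Z,Y_i)$. After decreasing $\delta$, we have
$$|v_1-v_0|\ge aD. \tag{9}$$
Indeed, a ball of fixed radius about $Z$ then lies in $\mathcal C$, and by (S2) the line $Y_0Y_1$ misses it. So the triangle $ZY_0Y_1$ has area at least $aD$. Its sides are bounded, so its angle at $Z$ is at least $aD$. On the other hand, we have Snell's law
$$\frac{Y-Z}{|Y-Z|}=\kappa e_{n+1}+\frac{H}{|Y-Z|}\,(-v,1). \tag{10}$$
Thus the direction of $Y-Z$ is the point where the ray from $\kappa e_{n+1}$ with direction $(-v,1)$ meets the unit sphere. This is a smooth function of $v$, and (9) follows.

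It suffices to prove $D^{2n-1}\le Cd^\theta$, since the rest of the proof of (ii) then applies unchanged. We may assume that $\eta$ is smaller than any fixed constant, since otherwise $D\le Cd$. In particular $d=D\eta^2\le\eta$.

Let
$$E=\{x\in\Omega:\ p_Y(x)\le0\text{ for some }Y\in T_\mu\}.$$
The proof of (i) shows that $E\subset B_{M\eta}(x_0)$ and $T_\mu\subset F_u(E)$. At a point of $E$, (8) gives $(1-\lambda)p_0+\lambda p_1\le CDd$ for some $\lambda\in[\frac14,\frac34]$. Together with (7), this yields $|p_0|+|p_1|\le CDd$ on $E$. Now
$$p_1(x)-p_0(x)=(v_1-v_0)\cdot(x-x_0)+(G_1-G_0)\,Q\big((x,u(x))-Z\big),$$
and the last term has Lipschitz constant at most $CD\eta$ on $B_{M\eta}(x_0)$. Put $\nu=(v_1-v_0)/|v_1-v_0|$. By (9), for $x,x'\in E$,
$$|\nu\cdot(x-x')|\le Cd+C\eta|x-x'|\le Cd+\tfrac12|x-x'|.$$
So $|x-x'|\le Cd+2|\pi(x-x')|$, where $\pi$ is the orthogonal projection onto $\nu^\perp$.

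Cover $\pi(E)$ by at most $C(\eta/d)^{n-1}$ sets of diameter $d$. By the last inequality, $E$ is covered by as many balls of radius $Cd$ centred in $E$. These balls lie in $\Omega$ because $\eta$ is small. Now (T) and (B) give
$$\hat C\,D^{2n-1}\eta^{n-1}\le\sigma(F_u(E))\le C(\eta/d)^{n-1}d^{\,n-1+\theta}=C\eta^{n-1}d^\theta .\qquad∎$$

**Remark.** Suppose, instead of (B), that $\sigma(F_u(S))\le\int_Sf$ for all open $S\subset\Omega$, where $f\in L^p(\Omega)$ and $(n+1)/2<p<\infty$. The covering balls have total volume at most $Cd\eta^{n-1}$. Hölder's inequality therefore gives $D^{2n-1}\eta^{n-1}\le C(d\eta^{n-1})^{1-1/p}$. Hence $u\in C^{1,\alpha}$ near $x^*$ with
$$\alpha=\frac{2p-n-1}{2p(2n-1)-(n-1)},$$
which is the exponent of [Li] and [R].

## 5. The remaining cases

### Reflectors and supports from below ($n\ge2$)

The parallel reflector of [GT, §9] is the case $\kappa=1$. Then $\phi(\cdot,Y,Z)$ describes the paraboloid through $Z$ with focus $Y$, and (S1) is replaced by $c\ge\beta>0$ on $\mathcal C\times\Sigma$. Here $H=-c$, so $|H|$, $c$ and $|Z-Y|$ again lie between positive constants. Identity (3) is unchanged. The direction in (10) equals $(2v,|v|^2-1)/(1+|v|^2)$, which is again smooth in $v$.

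For both refractors and reflectors, [GT, §§8–9] allows supports from above ($\varepsilon=1$) or from below ($\varepsilon=-1$). The support condition is $\varepsilon u\le\varepsilon\phi$, and (R) is assumed for $\varepsilon\phi$.

Replace $P_Y$ by $\varepsilon P_Y$ and $g_Y$ by $\varepsilon\operatorname{sgn}(H)\,g_Y$. By (1), the vertical derivative of $\varepsilon\operatorname{sgn}(H)\,c$ is $-\varepsilon|H|/|Z-Y|$. So (2) holds, and the Lipschitz bound follows by considering $\varepsilon u(x)>\varepsilon u(z)$. Formula (4) holds with $|\rho|$ in place of $\rho$, and (5) is unchanged. Sections 3 and 4 now apply, with $\varepsilon\phi$ in the Lemma and a factor $\varepsilon$ in the one-sided bound at the end of Section 3. Thus Theorems 1 and 2 hold for all four problems.

Sections 2 and 3 only need $U$ to be relatively open in $\mathcal C$. So Theorem 1 also covers $u(x^*)\in\{0,h\}$, which [GT] permits for reflectors.

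### Theorems 1 and 2 for $n=1$

Here (S2) replaces the Lemma. For $Y\ne Y'$ in $\Sigma$, (S2) and (10) show that $v(\cdot,Y)-v(\cdot,Y')$ has no zero in the interior of the rectangle $\mathcal C$. Hence it has a constant sign there.

*Claim.* If $Z=(z,u(z))$, $Y'\in F_u(z)$ and $v(Z,Y)>v(Z,Y')$, then $g_Y(x)\ge g_Y(z)$ for all $x>z$ in $\Omega$. Symmetrically, if $v(Z,Y)<v(Z,Y')$, the same holds for all $x<z$.

Suppose the first assertion fails. Then $\phi(x,Y,Z)<u(x)\le\phi(x,Y',Z)$ for some $x>z$. So the two graphs have a first meeting point $Z'$ with $z<z'<x$, and $v(Z',Y)\le v(Z',Y')$. The height of $Z'$ is at least $u(z')\ge0$, and is at most $h$ by convexity of $\phi(\cdot,Y,Z)$. Thus $Z'\in\mathcal C$, and the constant sign forces $v(Z',Y)=v(Z',Y')$.

With base point $Z'$, the polynomials $P_Y$ and $P_{Y'}$ then differ by a multiple of $Q(X-Z')$. Both vanish at $Z$, so they are equal. The two ellipses therefore coincide, although their slopes at $Z$ differ. This proves the claim.

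Return to the notation of Section 4, and note that (9) also holds for $n=1$. It gives $a_0>0$ such that, if $\mu\le a_0D$ and $Y\in T_\mu$, then $v(Z,Y)$ lies strictly between $v_0$ and $v_1$. The same ordering of slopes holds at $(x_1,u(x_1))$. By the claim at $x_0$ and at $x_1$, the function $g_Y$ attains its minimum on the closed segment $I$ joining them. Thus
$$T_\mu\subset F_u(I)\qquad\text{for }\mu\le a_0D.$$

In (i) we have $\sqrt{Dd}\le(\delta/2M)\operatorname{diam}\Sigma$. For large $M$ this gives $\mu=D\sqrt{Dd}\le a_0D$ and $d=\eta\sqrt{Dd}<M\eta$, which proves (i). Finally, (T) with small $\mu$ and (B) give $\hat CD\le\sigma(F_u(I))\le Cd^\theta$. Theorem 2, and hence (ii), follows as in Section 3. ∎
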